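# A short proof of the Liouville theorem for rotated self-similar Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineau and Vicol proved that a Type I, backward rotated self-similar solution of the 3D Navier–Stokes equations vanishes if its angular speed is sufficiently small or sufficiently large. We give one short, direct proof for both regimes. Beyond calculus it uses only Serrin's interior estimate and the Biot–Savart law. It needs no compactness argument and no earlier Liouville theorem for Navier–Stokes, and it shows explicitly how the thresholds depend on the Type I constant.

## 1. Introduction

We consider classical solutions on $\mathbb R^3$ of

$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0, \tag{1}$$

that satisfy the Type I bound

$$|u(x,t)|\le \frac{M}{|x|+\sqrt{-t}}. \tag{2}$$

Nothing is assumed about the pressure at infinity. Enlarging $M$ if necessary, we always take $M\ge1$.

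Let $R_\phi$ be the rotation by the angle $\phi$ about the $x_3$-axis, and put $(T_\phi F)(y)=R_\phi F(R_{-\phi}y)$. A solution is *rotated self-similar*, with speed $\alpha\in\mathbb R$ and profile $U$, if

$$u(x,t)=\frac{1}{\sqrt{-t}}\,(T_{\alpha s}U)(y),\qquad y=\frac{x}{\sqrt{-t}},\quad s=-\log(-t). \tag{3}$$

Throughout, $\delta=c\,e^{-65M^2}$, where $c\in(0,1]$ is an absolute constant fixed at the end of Section 3.

**Theorem 1.** *Let $u$ satisfy (1) and (2) on $\mathbb R^3\times[-1,0)$ and have the form (3) with $U\in C^2(\mathbb R^3)$. If $|\alpha|<\delta$ or $|\alpha|>2\pi/\delta$, then $U\equiv0$.*

### Previous results

The case $\alpha=0$ is Leray's problem. It was settled by Nečas, Růžička and Šverák [3] for $U\in L^3$, and by Tsai [6] in a class that includes (2). The question for $\alpha\neq0$ is attributed to Perelman [7, Conjecture 8.9].

Theorem 1 is the main theorem of Pineau and Vicol [4, Theorem 1.4]. Their proof is quantitative, although they do not compute the dependence of the thresholds on $M$. As they note, the case of large $|\alpha|$ also follows from the theorem of Chae and Wolf [1, Theorem 1.3] on discretely self-similar solutions. That proof uses $\varepsilon$-regularity, pressure estimates and compactness to reduce to Tsai's theorem, and it gives no effective threshold. I know of no other proof in the literature.

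### What is new

The contribution is the proof. It compares with [4] as follows.

| Step | In [4] | Here |
|---|---|---|
| Upper bound on the local enstrophy | An adjoint weight, built with principal eigenfunctions, Harnack and Schauder estimates, a diagonal limit and two barriers (§5) | The divergence theorem on balls centred at a minimum point |
| Large speed | A separate argument, using a cylindrical decomposition in Gaussian $L^2$ (§6) | The same Taylor formula as for small speed |
| Lower bound on the local enstrophy | Calderón–Zygmund and Sobolev inequalities (§3) | Integration by parts and Cauchy–Schwarz |
| Pressure | Riesz transform formula and decay estimates (§2) | Boundedness of its gradient, read off from the equation |

Unlike the argument of [1], this one proves the case $\alpha=0$ rather than quoting it. There are two by-products: the explicit form of $\delta$, and a slight strengthening of the discretely self-similar results of [4] (Section 4). Intermediate speeds and the local regularity criterion of [4] are not treated.

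Several ideas are borrowed. The head pressure identity comes from [3, 6], and its time-dependent form appears in [4, §7]. The plan of bounding the local enstrophy from both sides is that of [4]. Combining periodicity with a bound on the second time derivative also appears in [4, Lemma 8.1]. The main new step is Lemma 4, which adapts the classical proof of the mean value inequality.

## 2. Setup

Write $u(x,t)=(-t)^{-1/2}V(y,s)$ and $p(x,t)=(-t)^{-1}P(y,s)$, with $y,s$ as in (3). Put

$$\Omega=\operatorname{curl}V,\qquad b=V+\tfrac12y,\qquad \langle y\rangle=1+|y|,$$

so that $\operatorname{div}b=\frac32$ and $\operatorname{curl}b=\Omega$. Then (1) and (2) become

$$\partial_sV+\tfrac12V+b\cdot\nabla V-\Delta V+\nabla P=0,\qquad \operatorname{div}V=0,\qquad |V|\le M\langle y\rangle^{-1}. \tag{4}$$

Taking the curl gives

$$\partial_s\Omega=\Delta\Omega-\Omega-b\cdot\nabla\Omega+\Omega\cdot\nabla V. \tag{5}$$

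Both regimes of Theorem 1 are cases of the following statement.

**Theorem 2.** *Let $V$ satisfy (4) on $\mathbb R^3\times\mathbb R$. Suppose that for some $S>0$ and $\phi\in\mathbb R$,*

$$V(\cdot,s+S)=T_\phi V(\cdot,s)\quad\text{for all }s. \tag{6}$$

*If $S+|\phi|/S<\delta$, then $V\equiv0$.*

*Proof of Theorem 1 from Theorem 2.* The system (4) is invariant under rotations and under translations in $s$. Hence $V=T_{\alpha s}U$ satisfies it for all $s\in\mathbb R$. If $|\alpha|<\delta$, take $0<S<\delta-|\alpha|$ and $\phi=\alpha S$. If $|\alpha|>2\pi/\delta$, take $S=2\pi/|\alpha|$ and $\phi=0$. ∎

From now on $V$ satisfies (4) and (6). We write $A\lesssim B$ if $A\le CM^NB$, where $C$ and $N$ depend at most on the number of derivatives involved. Norms and unmarked integrals are over $\mathbb R^3$ at a fixed time. We use two classical facts.

**Interior estimate.** *If $u$ solves (1) and $|u|\le1/r$ in $B_r(x)\times(t-r^2,t]$, then $u$ is smooth in space, and $|\nabla^ku(x,t)|\le C_kr^{-k-1}$ for every $k\ge0$.*

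This is Serrin's theorem [5] in its standard quantitative form, which is also a starting point of [1] and [4]. It requires no bound on the pressure. The local bound on $\nabla u$ needed to begin Serrin's iteration follows from the interior Stokes estimate [2, Lemma A.2].

Apply it with $r=(|x|+\sqrt{-t})/(2M)$. Each point $(x',t')$ of the cylinder has $|x'|+\sqrt{-t'}\ge2Mr-r\ge Mr$, so $|u|\le 1/r$ there by (2). In similarity variables the conclusion reads

$$|\nabla^kV|\lesssim\langle y\rangle^{-k-1}\qquad(k\ge0). \tag{7}$$

By interpolation, each $\nabla^kV$ is jointly continuous in $(y,s)$.

**Biot–Savart law.** Since $V$ is divergence free and decays as in (7),

$$V=K\Omega,\qquad\text{where}\quad KF(y)=\frac1{4\pi}\int F(y-z)\times\frac{z}{|z|^3}\,dz.$$

Splitting the integral at $|z|=a$ and using Cauchy–Schwarz on the outer part gives $|KF|\le a\|F\|_\infty+a^{-1/2}\|F\|_2$. Choosing $a$ to make the two terms equal, we get

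$$\|KF\|_\infty^3\le8\,\|F\|_\infty\|F\|_2^2. \tag{8}$$

In particular, $|F|\lesssim\langle y\rangle^{-2}$ implies $|KF|\lesssim1$.

## 3. Proof of Theorem 2

We show that $V$ varies slowly, that slow variation forces small enstrophy in the ball $B_{2M}=B_{2M}(0)$, and that a nonzero solution cannot have small enstrophy there at all times.

**Lemma 3.** $\;|\partial_sV|\lesssim S+|\phi|/S$.

*Proof.* By (5) and (7), $|\nabla^k\partial_s\Omega|\lesssim\langle y\rangle^{-k-2}$ for every $k$. We may therefore differentiate $V=K\Omega$ under the integral sign, which gives $|\nabla^k\partial_sV|\lesssim1$. Now differentiate (5) in $s$:

$$\partial_s^2\Omega=(\Delta-1-b\cdot\nabla)\partial_s\Omega-\partial_sV\cdot\nabla\Omega+\partial_s\Omega\cdot\nabla V+\Omega\cdot\nabla\partial_sV.$$

Each term on the right is $\lesssim\langle y\rangle^{-2}$. Hence $|\partial_s^2V|=|K\partial_s^2\Omega|\lesssim1$.

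Differentiating $T_\theta V$ in $\theta$ and using (7), we also have

$$\|T_\phi V-V\|_\infty\le|\phi|\,\sup_y\big(|V|+|y||\nabla V|\big)\lesssim|\phi|.$$

Taylor's formula and (6) now give

$$S|\partial_sV|\le|T_\phi V-V|+\tfrac12S^2\sup_{y,s}|\partial_s^2V|\lesssim|\phi|+S^2.\qquad∎$$

**Lemma 4.** *Fix a time $s$, and suppose that $\|\partial_sV\|_\infty\le\varepsilon$ at that time, where $\varepsilon>0$. Then*

$$\int_{B_{2M}}|\Omega|^2\le42\,e^{64M^2}\varepsilon.$$

*Proof.* Let $\Pi=P+\frac12|V|^2+\frac12y\cdot V$ be the head pressure. Since $b\times\Omega=\sum_jb_j\nabla V_j-b\cdot\nabla V$, equation (4) says that

$$\nabla\Pi=\Delta V-\partial_sV+b\times\Omega.$$

Its divergence is $\Delta\Pi=|\Omega|^2+b\cdot\Delta V$. Its scalar product with $b$ is $b\cdot\nabla\Pi=b\cdot\Delta V-b\cdot\partial_sV$. Subtracting,

$$\Delta\Pi-b\cdot\nabla\Pi=|\Omega|^2+b\cdot\partial_sV. \tag{9}$$

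*A minimum point.* By (7) and the formula above, $\nabla\Pi$ is bounded. So $\varepsilon|y|^2-\Pi$ attains its minimum over $\mathbb R^3$ at some point $y_0$. Subtract the minimum value and call the result $v$, so that $v\ge0$ and $v(y_0)=0$. By (9) and the bounds $|y\cdot V|\le M$ and $|b|\le M+\frac12|y|$,

$$\begin{aligned}\Delta v-b\cdot\nabla v&=\varepsilon\big(6-2y\cdot V-|y|^2\big)-b\cdot\partial_sV-|\Omega|^2\\ &\le\varepsilon\big(10M-\tfrac12|y|^2\big)-|\Omega|^2.\end{aligned} \tag{10}$$

The left side is nonnegative at $y_0$. Hence $|y_0|^2\le20M$, and in particular $|y_0|\le5M$.

*Spherical means about $y_0$.* Since $v\ge0$ and $\operatorname{div}b>0$, inequality (10) implies

$$\operatorname{div}(\nabla v-vb)\le10M\varepsilon-|\Omega|^2. \tag{11}$$

Put $\rho=8M$. On $B_\rho(y_0)$ we have $|b|\le M+\frac{13}2M\le\rho$. Let $m(r)\geq 0$ be the mean of $v$ over $\partial B_r(y_0)$. For $0<r\le\rho$, integrate (11) over $B_r(y_0)$, apply the divergence theorem and divide by $4\pi r^2$:

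$$m'(r)-\rho\,m(r)\le\frac{10M\varepsilon}{3}\,r-\frac1{4\pi r^2}\int_{B_r(y_0)}|\Omega|^2.$$

Multiply by $e^{-\rho r}$ and integrate over $(0,\rho)$. Since $m(0)=0$, the left side becomes $e^{-\rho^2}m(\rho)\ge0$. Therefore

$$\int_0^\rho\frac{e^{-\rho r}}{4\pi r^2}\Big(\int_{B_r(y_0)}|\Omega|^2\Big)dr\le\frac{10M\varepsilon}3\int_0^\infty re^{-\rho r}\,dr=\frac{10M\varepsilon}{3\rho^2}.$$

For $7M\le r\le8M$, the ball $B_r(y_0)$ contains $B_{2M}$. So the left side is at least

$$\frac{Me^{-\rho^2}}{4\pi\rho^2}\int_{B_{2M}}|\Omega|^2.$$

The lemma follows because $40\pi/3<42$. ∎

**Lemma 5.** *If $V\not\equiv0$, then $1\lesssim\int_{B_{2M}}|\Omega|^2$ at some time.*

*Proof.* Multiply (5) by $\Omega$ and integrate by parts, as (7) permits. Using $\operatorname{div}b=\frac32$ and $\operatorname{div}\Omega=0$, and then Young's inequality, we get

$$\frac12\frac d{ds}\int|\Omega|^2=-\int|\nabla\Omega|^2-\frac14\int|\Omega|^2-\int V\cdot(\Omega\cdot\nabla)\Omega\le\frac14\int\big(|V|^2-1\big)|\Omega|^2.$$

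By (6), $\int|\Omega|^2$ is periodic in $s$. It is not identically zero, because $V=K\Omega$. At a time when it is maximal, its derivative vanishes, so

$$0<\int|\Omega|^2\le\int|V|^2|\Omega|^2. \tag{12}$$

This forces $\|V\|_\infty\ge1$. Hence (8) and (7) give $1\lesssim\int|\Omega|^2$. Moreover $|V|\le\frac12$ outside $B_{2M}$, so (12) also gives

$$\frac34\int|\Omega|^2\le M^2\int_{B_{2M}}|\Omega|^2.$$

These two inequalities prove the lemma. ∎

*Proof of Theorem 2.* Suppose $V\not\equiv0$. At the time given by Lemma 5, Lemmas 3 and 4 yield

$$1\lesssim\int_{B_{2M}}|\Omega|^2\lesssim e^{64M^2}\Big(S+\frac{|\phi|}S\Big).$$

The implicit factor $CM^N$ is at most $c^{-1}e^{M^2}$ for some absolute constant $c\in(0,1]$. With this choice of $c$, we obtain $S+|\phi|/S\ge c\,e^{-65M^2}=\delta$, contrary to the hypothesis. ∎

This completes the proof of Theorem 1.

## 4. Discretely self-similar solutions

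Theorem 2 also covers rotated *discretely* self-similar solutions with scaling factor $\lambda>1$. These have the form (3) with a profile $U(y,s)$ that is periodic in $s$, with period $S=2\log\lambda$.

**Corollary 6.** *Such a solution of (1) and (2) on $\mathbb R^3\times[-1,0)$ vanishes in each of the following cases:*

*(a) $|\alpha|+S<\delta$;*

*(b) $|\alpha|\ge4\pi/\delta$ and $|\alpha|S\le\delta^2/8$.*

This contains [1, Theorem 1.3] and [4, Theorems 1.6 and 1.7]. For large $|\alpha|$, the result in [4] requires $(1+\alpha^2)S$ to be small, whereas (b) requires this only of $|\alpha|S$.

*Proof.* The field $V(\cdot,s)=T_{\alpha s}U(\cdot,s)$ satisfies (4) for all $s\in\mathbb R$. For any integers $n\ge1$ and $k$, it satisfies (6) with time shift $nS$ and angle $\phi=n\alpha S-2\pi k$. In case (a), take $n=1$ and $k=0$.

In case (b), put $L=\delta/(2S)\ge1$. Dirichlet's approximation theorem gives integers $1\le n\le L$ and $k$ with

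$$|\phi|<\frac{2\pi}L=\frac{4\pi S}\delta\le|\alpha|S.$$

This forces $k\ne0$, so $2\pi\le n|\alpha|S+|\phi|\le2n|\alpha|S$. Consequently

$$nS+\frac{|\phi|}{nS}<\frac\delta2+\frac{4\pi}{n\delta}\le\frac\delta2+\frac{4|\alpha|S}\delta\le\delta,$$

and Theorem 2 applies. ∎
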